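\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\newtheorem{result}{Result}

\begin{document}
\title{Geodesics in Information Geometry: Which Ones Reach a Critical Point?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine which geodesics of the thermodynamic metric end at a critical point, without truncating the metric. If the metric obeys Widom scaling and the order parameter decreases on heating, exactly one geodesic does so. When $D=4\gamma(\gamma-\alpha)-(2-\alpha)^2$ is positive, as for the three dimensional Ising exponents, this geodesic has infinitely many conjugate points, at reduced temperatures whose ratio tends to $\exp(4\pi/\sqrt D)$. Every shortest path to the critical point then arrives along the coexistence curve, and no shortest path passes through it. Uniqueness is proved without a scaling assumption for mean field critical points, and the infinite sequence of conjugate points for the square lattice Ising model. For $\alpha<0$ uniqueness fails, and a continuous family of geodesics ends at the critical point.
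\end{abstract}

\section{Introduction}

Equilibrium fluctuations define a Riemannian metric on the parameter manifold of a classical system \cite{rupp}, and ground state overlaps do the same for a quantum system \cite{pv}. Geodesics of the classical metric were used by Di\'osi, Luk\'acs and R\'acz \cite{dlr} to map the phases of the Van der Waals fluid. Kumar, Mahapatra, Phukon and Sarkar \cite{kmps} later integrated the geodesic equations numerically for three mean field models and for the XY chain. They reported that geodesics turn back near criticality and stay within one phase, and conjectured that this holds for all classical and quantum phase transitions (CPTs and QPTs).

Analytical support came from \cite{ks,mms}. There the metric near criticality is replaced by one that depends on a single coordinate. This creates a conserved momentum, which in the classical examples must vanish on a geodesic that reaches the critical point. The discarded dependence is, however, of the same order under scaling as the terms that are kept. Other work concerns shortest paths. For the related dissipation metric, Rotskoff and Crooks \cite{rc} found numerically that optimal protocols of the planar Ising model avoid the critical region. Basri and Raz \cite{br} used scaling to decide when a transition lies at finite distance, and found numerically that shortest paths in an antiferromagnet can cross a critical line. Geodesics that cross the critical lines of the XY chain appear in \cite{tomka,lg}. These works do not decide which geodesics of the full metric reach a critical point, or whether those geodesics are shortest paths.

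Here we answer both questions. The main step is an identity, eq.(\ref{Vprime}), which expresses the bending of renormalization group (RG) trajectories through the temperature derivative of the order parameter. This derivative has a definite sign, and the sign controls the whole geodesic flow near the critical point. We find that turning has exactly one exception at mean field critical points and, under scaling, for specific heat exponent $\alpha>0$. For $\alpha<0$ it has a continuum of exceptions. We also find a discrete scale invariance of the geodesics which is absent from the truncated metrics.

Several of our tools are borrowed. That the RG acts as a homothety of the metric is due to Di\'osi et al.\ \cite{dflf}, and Dolan \cite{dolan} studied when its trajectories are geodesics. Our scale invariant variables and monotone function are adapted from the study of collisions in celestial mechanics \cite{mcg}, where a threshold for an infinite Morse index is also known \cite{bs}. Sawchuk and Sivak \cite{ss} have recently used conjugate points to detect symmetry breaking in optimal protocols.

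Section 2 contains the general result, followed by the mean field models, the square lattice Ising model and the case $\alpha<0$. Section 3 explains what carries over to QPTs. Section 4 summarizes the results and their limits.

\section{Information Geometry and Geodesics near Classical Critical Points}

Let $\psi$ be the logarithm of the partition function per unit volume. It is a convex function of two couplings $\theta^\mu$, for example $1/T$ and $H/T$. The metric is \cite{rupp}
\begin{equation}
g=\frac{\partial^2\psi}{\partial\theta^\mu\partial\theta^\nu}\,d\theta^\mu d\theta^\nu=A\,dT^2+B\,dm^2,\qquad A=-\frac{f_{TT}}{T},\quad B=\frac{f_{mm}}{T},
\label{metric}
\end{equation}
where $f(T,m)$ is the Helmholtz free energy, $m$ is the order parameter, and subscripts denote derivatives. Geodesics are taken in the open one-phase region $M$, where $g$ is smooth and positive definite. The critical point is denoted by $O$.

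A weak form of turning follows from convexity alone: {\it almost no geodesic reaches $O$ in finite length}. To see this, surround $O$ by a square of side $\epsilon$ in the $\theta$ plane, and let $\Lambda$ bound the slope of $\psi$ nearby. On the part of a side that lies in $M$ we have $\int\psi''\le2\Lambda$, so its length is at most $\sqrt{2\Lambda\epsilon}$ by the Cauchy--Schwarz inequality. Geodesics that cross a length element $dl$ at angle $\vartheta$ carry Liouville measure $|\sin\vartheta|\,d\vartheta\,dl\,ds$, where $s$ is arc length \cite{santalo}. The initial conditions that meet the square within length $L$ therefore have measure at most $16L\sqrt{2\Lambda\epsilon}$. Letting $\epsilon\to0$ and then $L\to\infty$ proves the claim. We now determine the exceptional geodesics.

\subsection{Critical Points with Widom Scaling}

Choose scaling fields $(t,h)$ with $O$ at the origin and the coexistence curve at $h=0$, $t<0$. Let $\Sigma$ be the plane without the origin, cut along this half line, with both edges of the cut included. For exponents $\alpha<2$ and $\gamma>\max(\alpha,0)$, put
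\begin{equation}
S_\lambda(t,h)=(\lambda^at,\lambda^bh),\qquad a=\frac{2}{2-\alpha},\qquad b=\frac{2-\alpha+\gamma}{2-\alpha}.
\end{equation}
We make two assumptions.
\begin{itemize}
\item[(S)] There is a smooth function $\Psi$ on $\Sigma$, even in $h$, with $\Psi\circ S_\lambda=\lambda^2\Psi$ and positive definite Hessian $G$, such that $\lambda^{-2}S_\lambda^*g\to G$ as $\lambda\to0$. The convergence is uniform, with two derivatives, on compact subsets of $\Sigma$.
\item[(M)] $\Psi_{th}<0$ for $h>0$ and on the upper edge of the cut.
\end{itemize}
Assumption (S) is Widom scaling for the metric. It allows corrections to scaling and liquid--gas asymmetry. For $\alpha>0$ it also allows a regular background in $\psi$, which drops out of the limit because $a,b>1$. Assumption (M) says that heating at fixed field lowers the magnetization $\Psi_h$. For ferromagnets it is the strict form of Griffiths' second inequality \cite{griffiths}.

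Unlike geodesics, shortest paths are allowed to visit $O$, to cross the coexistence curve, and to run along it. A crossing adds no length, and along the curve we use the smaller of the two one-sided line elements. Define
\begin{equation}
\kappa=\frac{\gamma(\gamma-\alpha)}{(2-\alpha)^2},\qquad
D=4\gamma(\gamma-\alpha)-(2-\alpha)^2=(2-\alpha)^2(4\kappa-1).
\end{equation}

\begin{result}\label{main}
Assume {\rm (S)} and {\rm (M)}. Then $O$ has a neighborhood $U$ with the following properties.
\begin{itemize}
\item[\rm (i)] Exactly one geodesic $\Gamma$ in $U$ converges to $O$. It has finite length, and it arrives from $t>0$ with $h/t^{b/a}\to0$. Every other geodesic, followed in either direction, leaves $U$ or meets the coexistence curve after a finite length.
\item[\rm (ii)] If $D>0$, each point of $\Gamma$ has infinitely many conjugate points on $\Gamma$, at $t_1>t_2>\dots$, and
\begin{equation}
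\lim_{n\to\infty}t_n/t_{n+1}=\exp\big(4\pi/\sqrt D\big).
\label{ratio}
\end{equation}
If $D<0$, a final segment of $\Gamma$ is free of conjugate points.
\item[\rm (iii)] Every shortest path to $O$ ends with a segment of $\Gamma$ or of the coexistence curve. If $D>0$, only the second case occurs, and no shortest path passes through $O$.
\end{itemize}
\end{result}

We first bring the metric to a normal form, and then prove the three parts in turn.

\paragraph{The normal form.}
Let $Z=at\,\partial_t+bh\,\partial_h$ generate the RG flow, so that $\mathcal L_ZG=2G$. Let $r$ be its $G$-norm, and let $N$ be $Z$ rotated by a right angle, with orientation $dt\wedge dh$. The flow of $Z$ is conformal, so $[Z,N]=0$. Since $\Sigma$ is simply connected, there are functions $x,y$ with $Z=\partial_x$, $N=\partial_y$ and $G=r^2(dx^2+dy^2)$.

Each RG trajectory crosses the cut circle $t^2+h^2=1$ once, transversally. Hence $(x,y)$ are global coordinates on a strip. Put $y=0$ on the positive $t$ axis. The reflection $h\to-h$ then becomes $y\to-y$, the edges of the cut are at $y=\pm Y$ for some finite $Y$, and $O$ is at $x=-\infty$. From $Zr=r$ we obtain, after a shift of $x$,
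\begin{equation}
G=e^{2x-2V(y)}(dx^2+dy^2),\qquad V(-y)=V(y),\qquad V(0)=0.
\label{normal}
\end{equation}

The Hessian structure now determines $V$. The functions $\Psi_t$ and $\Psi_h$ are homogeneous of degrees $2-a$ and $2-b$, so
\[
r^2dx=G(Z,\cdot)=(2-a)\Psi_t\,dt+(2-b)\Psi_h\,dh .
\]
The exterior derivative of the left side is $2V'r^2dx\wedge dy=2V'\sqrt{\det G}\,dt\wedge dh$, with the determinant taken in the coordinates $(t,h)$. That of the right side is $(a-b)\Psi_{th}\,dt\wedge dh$. Therefore
\begin{equation}
V'(y)=-\frac{b-a}{2}\,\frac{\Psi_{th}}{\sqrt{\det G}} .
\label{Vprime}
\end{equation}
Since $b>a$, assumption (M) gives $V'>0$ on $(0,Y]$. On the positive $t$ axis we have $\Psi_{th}=0$, $\Psi_{hh}\propto t^{-\gamma}$ and $N=at\sqrt{\Psi_{tt}/\Psi_{hh}}\,\partial_h$. Applying $N$ to eq.(\ref{Vprime}) there gives
\begin{equation}
V''(0)=-\frac{a(b-a)}{2}\,\frac{t\Psi_{thh}}{\Psi_{hh}}=\frac{a(b-a)\gamma}{2}=\kappa>0 .
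\label{kappa}
\end{equation}
The Gaussian curvature of $G$ is $V''e^{-2x+2V}$, so eq.(\ref{kappa}) is a form of the known curvature amplitude on the critical isochore \cite{rupp}.

By (S), the true metric has components $e^{2x-2V}(\delta_{ij}+\epsilon_{ij})$, where $\epsilon_{ij}$ and its first two derivatives tend to zero as $x\to-\infty$, uniformly in $y$. Parametrize a geodesic by its Euclidean length $u$ in the strip. For a metric $e^{2\sigma}(dx^2+dy^2)$, the Euclidean curvature of a geodesic is the normal derivative of $\sigma$. The geodesic equations of $g$ are thus
\begin{equation}
\frac{dx}{du}=-\cos\phi,\qquad \frac{dy}{du}=\sin\phi,\qquad
\frac{d\phi}{du}=\sin\phi-V'(y)\cos\phi+E(x,y,\phi).
\label{flow}
\end{equation}
The term $E$ comes from the difference between the Christoffel symbols of $g$ and $G$. It tends to zero uniformly as $x\to-\infty$, together with its first derivatives.

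\paragraph{Geodesics that reach the critical point.}
Along a geodesic with unit tangent $v$,
\[
\frac{d}{ds}\,g(Z,v)=\frac12(\mathcal L_Zg)(v,v)=1+o(1)\qquad(x\to-\infty).
\]
Choose $U=\{x<x_0\}$ so that this derivative is at least $1/2$ and $|Z|_g$ is bounded. All geodesic arcs in $U$ then have bounded length. Each end of a maximal arc therefore converges to the boundary $x=x_0$, to the cut, or to $O$.

Consider a geodesic that converges to $O$. Then $u\to\infty$, because $|dx/du|\le1$. The function $Q=e^{-V(y)}\cos\phi$ takes values in $[-1,1]$, and eq.(\ref{flow}) gives
\begin{equation}
\frac{dQ}{du}=-e^{-V}\sin^2\phi-e^{-V}E\sin\phi .
\end{equation}
When $E=0$, $Q$ is non-increasing. It is then constant on an interval only if $\sin\phi=0$ and $V'(y)=0$ there, which means $y=0$ and $|Q|=1$.

Fix $0<\eta<1/4$. We claim that there is $c>0$ such that, for all large $u$,
\begin{equation}
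\frac{dQ}{du}\le\eta,\qquad\text{and}\qquad |Q(u)|\le1-\eta\ \Longrightarrow\ Q(u+1)\le Q(u)-c .
\label{drop}
\end{equation}
The first statement follows from $E\to0$. If the second failed, the Arzel\`a--Ascoli theorem would give a solution with $E=0$ on a unit interval, with $Q$ constant and $|Q|<1$. We have just excluded this.

Suppose now that $Q(u_1)\le1-\eta$ at some large $u_1$. By eq.(\ref{drop}), the sequence $Q(u_1+n)$ decreases until it is below $-1+\eta$, and afterwards stays below $-1+2\eta$. Hence $Q\le-1+3\eta<0$ for all large $u$. Then $x$ increases, which contradicts $x\to-\infty$. As $\eta$ was arbitrary, $Q\to1$, and so $(y,\phi)\to(0,0)$.

We may therefore use $\xi=-x$ as the independent variable. With $z=(y,\phi)$,
\begin{equation}
\frac{dz}{d\xi}=F(\xi,z)=\Big(\tan\phi,\ \tan\phi-V'(y)+\frac{E}{\cos\phi}\Big).
\label{reduced}
\end{equation}
As $z\to0$ and $\xi\to\infty$, the Jacobian $\partial F/\partial z$ tends to $\mathsf L=\left(\begin{smallmatrix}0&1\\-\kappa&1\end{smallmatrix}\right)$. This matrix has positive trace and determinant, so both eigenvalues have positive real part. By Lyapunov's theorem there are an inner product and $\mu>0$ with $\langle z,\mathsf Lz\rangle\ge2\mu|z|^2$. In a small ball around $z=0$, and for large $\xi$, it follows that
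\begin{equation}
\langle z-\tilde z,\,F(\xi,z)-F(\xi,\tilde z)\rangle\ge\mu|z-\tilde z|^2 .
\label{expand}
\end{equation}
Two distinct solutions in the ball separate exponentially. Hence at most one solution tends to zero.

For existence, put $\varepsilon(\xi)=\sup_{\xi'\ge\xi}|F(\xi',0)|$, which tends to zero. Eq.(\ref{expand}) gives $d|z|/d\xi\ge\mu|z|-\varepsilon(\xi)$. The solution with $z(n)=0$, integrated backwards, thus obeys $|z(\xi)|\le\varepsilon(\xi)/\mu$. It stays in the ball on an interval $[\xi_1,n]$ with $\xi_1$ independent of $n$. A subsequence converges as $n\to\infty$ to a solution with the same bound, and this solution is $\Gamma$. The limit $y\to0$ means that $t>0$ and $h/t^{b/a}\to0$. This proves (i).

\paragraph{Conjugate points.}
Let $s$ now be the length along $\Gamma$ that remains before $O$. Then $s=(1+o(1))e^x$, the ratio $t/s^a$ tends to a positive constant, and the Gaussian curvature $K$ of $g$ satisfies $s^2K\to\kappa$. In the Jacobi equation $J_{ss}+KJ=0$, set $J=\sqrt s\,w(\ell)$ with $\ell=\ln(1/s)$. This gives
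\begin{equation}
\frac{d^2w}{d\ell^2}+\Big(s^2K-\frac14\Big)w=0 .
\label{jacobi}
\end{equation}
If $\kappa<1/4$, the coefficient is eventually negative, and a nonzero solution has at most one zero from there on. If $\kappa>1/4$, Sturm comparison shows that every nonzero solution has infinitely many zeros, with spacing tending to $\pi/\sqrt{\kappa-1/4}$. The spacing in $\ln t$ is $a$ times this, which equals $4\pi/\sqrt D$. This proves (ii).

\paragraph{Shortest paths.}
A shortest path to $O$ is a geodesic wherever it is off the cut. If a final segment avoids the cut, it is part of $\Gamma$ by (i). Otherwise, either a final segment lies in the cut, or the path contains geodesic arcs from the cut to the cut that start at points $x_n\to-\infty$. We exclude the last case. We may take these arcs to start at $y=Y$, the other edge being treated in the same way.

At a critical point of $y$ with $y\ge Y/2$, eq.(\ref{flow}) gives $d^2y/du^2=-V'(y)+o(1)<0$. So $y$ has no local minimum in this range, and each arc with large $n$ must reach $y=Y/2$. It therefore lasts at least until $u=Y/2$. On $0\le u\le Y/2$, a subsequence of the arcs, translated by $-x_n$, converges to a solution with $E=0$. The limit is not $y\equiv Y$, because $V'(Y)>0$.

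Now consider $\Phi=e^{x-V(Y)}$, which is continuous across the cut and vanishes at $O$. Along any path, the line element of $G$ satisfies
\[
e^{x-V(y)}du\ \ge\ |d\Phi|+e^x\big(e^{-V(y)}-e^{-V(Y)}\big)du .
\]
The last term is non-negative. By the convergence just shown, its integral over the $n$th arc is at least $c'e^{x_n}$ for some $c'>0$ and all large $n$ in the subsequence. The $g$-length of the path from the start of that arc to $O$ is thus at least $(1-o(1))\,e^{x_n}(e^{-V(Y)}+c')$. The cut joins the same two points with length $(1+o(1))\,e^{x_n}e^{-V(Y)}$, which is smaller. This is a contradiction.

If $D>0$, every final segment of $\Gamma$ contains conjugate points in its interior and so is not minimizing. A shortest path through $O$ would then both arrive and leave along the cut. It would visit some points twice, which is impossible. This completes the proof of Result \ref{main}.

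\medskip
For the three dimensional Ising class, $\alpha\simeq0.11009$ and $\gamma\simeq1.23708$ \cite{kos}. Then $D\simeq2.005$, and the ratio in eq.(\ref{ratio}) is about $7\times10^3$. Even from a state with $t>0$, the shortest route to the critical point first goes to $t<0$. The geometric sequence has the same mathematical origin as the Efimov spectrum \cite{efimov}, namely an inverse square potential of strength greater than $1/4$.

For comparison, the truncated metric $t^{-\alpha}dt^2+t^\gamma dm^2$ of \cite{ks} has $s^2K=\gamma(2-\alpha-\gamma)/(2-\alpha)^2$, which never exceeds $1/4$. In \cite{ks,mms} the expansion of a geodesic congruence was argued to be universally proportional to $1/s$ near criticality. Along $\Gamma$ this expansion is $J_s/J$. For $D>0$ it has infinitely many poles, so that law fails.

\subsection{The Van der Waals, Curie-Weiss and Infinite Range Ising Models}

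For mean field models the assumptions can be proved. We call $(T_c,0)$ a Landau point if $f(T,m)$ is smooth nearby and, at that point,
\[
f_{mm}=f_{mmm}=0,\qquad f_{mmT}>0,\qquad f_{mmmm}>0,\qquad A>0 .
\]
No symmetry in $m$ is required. The three classical models of \cite{kmps} are of this type. The Van der Waals (VdW) fluid in reduced units, with $m=\rho-1$, and the Curie-Weiss (CW) magnet, with a smooth lattice specific heat $C_L(T)>0$, have
\begin{equation}
A_{\rm VdW}=\frac{3\rho}{2T^2},\quad B_{\rm VdW}=\frac{9}{\rho(3-\rho)^2}-\frac{9}{4T},\qquad
A_{\rm CW}=\frac{C_L}{T^2},\quad B_{\rm CW}=\frac1{1-m^2}-\frac{T_c}{T}.
\label{models}
\end{equation}
Near criticality $B_{\rm VdW}=\frac94(T-1)+\frac{27}{16}m^2+\dots$ and $B_{\rm CW}=(T-T_c)/T_c+m^2+\dots$, as required. The infinite range Ising model in a transverse field $0<h_\perp<1/2$ has $A>0$ and $f_m=m[1-\tanh(R/2T)/(2R)]$, with $R^2=m^2+h_\perp^2$. The bracket vanishes at $(T_c,0)$ and has positive derivatives with respect to $T$ and $m^2$, so this too is a Landau point.

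\begin{result}\label{landau}
At every Landau point, {\rm (S)} and {\rm (M)} hold with $\alpha=0$ and $\gamma=1$. The geodesic $\Gamma$ remains the only one that reaches $O$ in finite length when metastable states are admitted up to the spinodal $B=0$. Although $D=0$, no shortest path among stable states passes through $O$.
\end{result}

To verify the assumptions, rescale $\tau\propto T-T_c$ and $m$ so that $g=A\,d\tau^2+B\,dm^2$ with
\[
A=C+O(|\tau|+|m|),\qquad B=\tau+m^2+O(\tau^2+|\tau m|+|m|^3),\qquad C>0 .
\]
Coexisting states $m_\pm=\bar m\pm\delta$ obey $f_m(m_+)=f_m(m_-)$ and $f(m_+)-f(m_-)=\delta\,[f_m(m_+)+f_m(m_-)]$. Divide these by $\delta$ and $\delta^3$. They become smooth equations, even in $\delta$, of the form $f_{mm}+\delta^2f_{mmmm}/6=O(\delta^4)$ and $f_{mmm}=O(\delta^2)$, evaluated at $\bar m$. The implicit function theorem gives $\bar m=O(\delta^2)$ and $\tau=-\delta^2/3+O(\delta^4)$. The binodal is therefore $\tau=-m^2/3+\zeta(m)$, with $\zeta$ smooth and $O(m^3)$.

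Put $t=\tau-\zeta(m)$ and $h=tm+m^3/3$. This maps the stable region $t\ge-m^2/3$ to $\Sigma$, and $S_\lambda$ acts as $(t,m)\to(\lambda t,\lambda^{1/2}m)$. The rescaled metric converges, with all derivatives, to
\begin{equation}
G=C\,dt^2+(t+m^2)\,dm^2 .
\label{cone}
\end{equation}
Take $\Psi=Ct^2/2+hm-tm^2/2-m^4/12$ as a function of $(t,h)$. Then $\Psi_t=Ct-m^2/2$ and $\Psi_h=m$, so its Hessian $d\Psi_t\,dt+d\Psi_h\,dh$ equals $G$. Moreover $\Psi_{th}=-m/(t+m^2)$. This proves (S) and (M).

Next, let a unit speed geodesic in $\{B>0\}$ reach $O$ in finite length, and measure $s$ from $O$. One of the geodesic equations is
\begin{equation}
\frac{d}{ds}(A\dot\tau)=\frac12\big(A_\tau\dot\tau^2+B_\tau\dot m^2\big).
\label{tau}
\end{equation}
Near $O$, $\dot\tau$ is bounded and $B_\tau\ge1/2$. Hence $\dot m^2$ is integrable and $A\dot\tau$ has a limit at $s=0$. It follows that $m^2\le s\int_0^s\dot m^2=o(s)$, that $B=O(s)$, and that $\int_0^sB\dot m^2=o(s)$. The normalization $A\dot\tau^2+B\dot m^2=1$ then forces $A\dot\tau^2\to1$, so $m^2=o(|\tau|)$. Now $B>0$ requires $\tau>0$. A final segment thus lies in the stable region, and it is part of $\Gamma$.

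By Result \ref{main}(iii), a shortest path through $O$ would have to follow $\Gamma$ on one side and the cut on the other. After rescaling, it would contain segments converging to the path from $(t,m)=(1,0)$ through $O$ to $(-m_0^2/3,m_0)$, for any chosen $0<m_0<1$. In the metric of eq.(\ref{cone}) this path has length $\sqrt C+\frac13m_0^2\sqrt{C+3/2}$. Compare it with the path
\[
m=m_0\,\frac{\ln t}{\ln m_0^2}\quad(m_0^2\le t\le1),\qquad m=m_0\quad(-m_0^2/3\le t\le m_0^2).
\]
On the first piece $t+m^2\le2t$, so the total length is at most
\[
\sqrt C\,\Big(1+\frac{m_0^2}{3}\Big)+\frac{m_0^2}{\sqrt C\,|\ln m_0^2|}.
\]
For small $m_0$ this is strictly shorter. The strict inequality persists for $g$ at small scales, which proves Result \ref{landau}.

Eq.(\ref{tau}) also proves the confinement observed numerically in \cite{kmps}: {\it in the VdW and CW models, no geodesic joins two states with $T\le T_c$ and opposite signs of $m$.} Indeed, eq.(\ref{models}) gives $B_T>0$ everywhere. Wherever $\dot T=0$ we then have $A\ddot T=B_T\dot m^2/2>0$, so $T$ has no local maximum along a geodesic. A geodesic joining the two states would have to cross $m=0$, where $B>0$ requires $T>T_c$. It would therefore have such a maximum. For the infinite range Ising model the same argument applies to geodesics that stay near $O$, where $B_T>0$.

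\subsection{The Square Lattice Ising Model}

The logarithmic specific heat of this model violates (S). The conjugate points can nevertheless be established, with no scaling assumption. Let $t=1/T_c-1/T$ and $h=H/T$, and write $C(t)=\psi_{tt}(t,0)$ and $\chi(t)=\psi_{hh}(t,0)$. We use three known facts.
\begin{itemize}
\item $\psi$ is analytic near each point $(t,0)$ with $t>0$ \cite{ott}.
\item $\psi(t,0)=p(t)\,t^2\ln(1/t)+q(t)$, with $p,q$ analytic at $t=0$ and $p(0)>0$ \cite{onsager}.
\item $\chi=t^{-7/4+o(1)}$ as $t\to0^+$ \cite{wmtb,dcm}.
\end{itemize}
The line $h=0$, $t>0$ is a geodesic, because it is fixed by the isometry $h\to-h$.

\begin{result}\label{ising}
In the square lattice Ising model, each zero field state with $T_0>T_c$ has infinitely many conjugate points on the zero field line, accumulating at $T_c$. In particular, for $T_1>T_c$ close enough to $T_c$, cooling from $T_0$ to $T_1$ at zero field is not a shortest path, even among nearby paths.
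\end{result}

The Gaussian curvature of a Hessian metric obeys $4K\det g=g^{\mu\nu}(\psi_{th\mu}\psi_{th\nu}-\psi_{tt\mu}\psi_{hh\nu})$. At $h=0$ all derivatives of odd order in $h$ vanish, which leaves $4KC\chi=\chi_t^2/\chi-C_t\chi_t/C$. With $s=\int_0^t\sqrt C\,dt$ and $\ell=\ln(1/s)$, this reads
\begin{equation}
4s^2K=k(k-j)=\Big(k-\frac j2\Big)^2-\frac{j^2}{4},\qquad k=\frac{d\ln\chi}{d\ell},\quad j=\frac{d\ln C}{d\ell}.
\end{equation}
The second fact gives $j\to0$ and $\ell/\ln(1/t)\to1$. By the third, the average of $k$ over $[\ell_0,\ell]$ tends to $7/4$. The Cauchy--Schwarz inequality now yields
\[
\int_{\ell_0}^{\ell}\Big(s^2K-\frac14\Big)d\ell'\ \ge\ \Big(\frac{49}{64}-\frac14-o(1)\Big)\ell\ \longrightarrow\ +\infty .
\]
Wintner's theorem \cite{wintner} states that if $P$ is continuous and $\int^\ell P\to+\infty$, then every solution of $w''+Pw=0$ has arbitrarily large zeros. Applied to eq.(\ref{jacobi}), it proves Result \ref{ising}.

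If one also differentiates the asymptotic expansion of $\chi$ in \cite{wmtb}, so that $k\to7/4$ pointwise, then eq.(\ref{ratio}) holds with $D=33/4$. The ratio is $e^{8\pi/\sqrt{33}}\simeq79$.

\subsection{Magnets with a Negative Specific Heat Exponent}

For $\alpha<0$, as in the three dimensional XY and Heisenberg classes, the regular background dominates the specific heat. This changes the answer.

\begin{result}\label{fan}
Let $\alpha<0<\gamma$, and let $g$ be the Hessian of $\psi_0+\Psi$ in the coordinates $(t,h)$. Suppose that $\psi_0$ is smooth near $O$ with $C=\partial_t^2\psi_0(O)>0$. Suppose that $\Psi$ is smooth for $h>0$, with $\Psi\circ S_\lambda=\lambda^2\Psi$ and $c=\Psi_{hh}(0,1)>0$. Then for every real $\omega$, some geodesic in $h>0$ reaches $O$ in finite length with $t/h^{1/b}\to\omega$.
\end{result}

Here $a<1<b$, and we rescale by $(t,h)\to(\lambda t,\lambda^bh)$ instead of $S_\lambda$. The rescaled metric, divided by $\lambda^2$, is the Hessian of $\lambda^{-2}\psi_0(\lambda t,\lambda^bh)+\Psi(\lambda^{1-a}t,h)$. On compact subsets of $h>0$ it converges, with derivatives, to $C\,dt^2+c\,h^{2/b-2}dh^2$. The error is $O(\lambda^\epsilon)$ with $\epsilon=\min(1-a,b-1)$. The limit is a Euclidean half plane, and it takes the form of eq.(\ref{normal}) with $V=0$ if we set
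\[
e^{x+iy}=\sqrt C\,t+i\,b\sqrt c\,h^{1/b},\qquad 0<y<\pi .
\]
Fix $y_*\in(0,\pi)$. For $y$ near $y_*$, eq.(\ref{reduced}) holds with $V=0$ and $|E|\le c_1e^{-\epsilon\xi}$. Integrate it backwards from $(y,\phi)=(y_*,0)$ at $\xi=n$. While $|\phi|\le\pi/3$ we have $d|\phi|/d\xi\ge|\phi|-2c_1e^{-\epsilon\xi}$ and $|dy/d\xi|\le2|\phi|$. Hence
\[
|\phi|\le2c_1e^{-\epsilon\xi},\qquad |y-y_*|\le\frac{4c_1}{\epsilon}\,e^{-\epsilon\xi}.
\]
These bounds keep the solution in the assumed range on $[\xi_1,n]$, with $\xi_1$ independent of $n$. A subsequential limit as $n\to\infty$ is a geodesic of finite length on which $x\to-\infty$ and $y\to y_*$. Since $t/h^{1/b}$ is proportional to $\cot y$, this proves Result \ref{fan}.

\section{Geodesics in QPTs: Critical Points and Critical Lines}

Our results apply directly to one class of QPTs. Given the Gibbs weights $p_\theta(\sigma)$ of a short range classical spin model, the state $|\theta\rangle=\sum_\sigma\sqrt{p_\theta(\sigma)}\,|\sigma\rangle$ is the ground state of a local Hamiltonian of Rokhsar--Kivelson type \cite{ccmp}. Its amplitudes are real, so the metric of \cite{pv} is $\frac14\sum_\sigma(dp_\theta)^2/p_\theta$. Per site, this is one quarter of eq.(\ref{metric}). Constant factors do not affect geodesics or conjugate points, so these ground states inherit the results for the classical model. In particular, Result \ref{ising} holds at the QPT built from the square lattice Ising weights.

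Critical lines behave differently. This is known for the XY chain \cite{tomka,lg}, and we recall the calculation because it limits the conjecture of \cite{kmps}. Write the transverse field as $\sin\vartheta$ and the anisotropy as $\tan^2v$. The metric of the ferromagnetic phase \cite{zgc} becomes
\[
16\,ds^2=\cot^2v\,d\vartheta^2+4\,dv^2 .
\]
Let a dot denote $d/d(4s)$. Then $p=\dot\vartheta\cot^2v$ is conserved, and $w=\sin v$ obeys $4\ddot w=-(1+p^2)w$, with amplitude $(1+p^2)^{-1/2}$. Every geodesic with $p\ne0$ therefore reaches a critical line, $v=0$ or $|\vartheta|=\pi/2$, within length $\pi/2$. It arrives with $\dot v\ne0$ or $\dot\vartheta\neq0$, respectively. The maps $v\mapsto\tan^2v$ and $\vartheta\mapsto\sin\vartheta$ fold at these values, so the continued solution appears to turn back in the original couplings.

\section{Conclusions and Discussions}

We have turned the numerical observation of \cite{kmps} into precise statements and found where it fails. Almost every geodesic misses a classical critical point, by convexity alone. Under (S) and (M), which we proved for every Landau point, the exception is a single geodesic. It is asymptotic to the continuation of the coexistence curve, so it gives the Widom line a geodesic meaning near criticality, a possibility raised in \cite{kmps}. For $\alpha<0$ the exceptions form a continuum, so the behavior depends on the universality class.

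The exponents also decide whether the exceptional geodesic has conjugate points near $O$. Mean field theory lies exactly at the threshold $D=0$, and the two and three dimensional Ising exponents lie above it. Under (S) and (M) with $D>0$, the conjugate points form an asymptotically geometric sequence with a universal ratio, and shortest paths reach the critical point only along the coexistence curve.

Three limitations remain. For the three dimensional Ising model and for real fluids, (S) and (M) are physical hypotheses that have not been derived microscopically. For the square lattice model we have proved that the conjugate points exist, but not that the zero field line is the only geodesic reaching the critical point. Finally, a general quantum metric and the dissipation metric of \cite{rc,br} need not be Hessians. For them, scaling and reflection symmetry still give eq.(\ref{normal}) when the critical point is at finite distance, but eq.(\ref{Vprime}) is lost. Extending Result \ref{main} to these metrics requires another way to determine the sign of $V'$.

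\end{document}
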